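# A short proof of the Kamnitzer–Tingley theorem on Drinfeld's unitarized R-matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamnitzer and Tingley expressed Drinfeld's unitarized $R$-matrix through the Schützenberger involution, and deduced that its crystal limit is the crystal commutor up to explicit signs. Their proof rests on the Kirillov–Reshetikhin and Levendorskii–Soibelman formula for the $R$-matrix. We give a proof that needs neither this formula nor the quantum Weyl group. The ratio of the two operators being compared has finite order and equals $1$ at $q=1$, so it equals $1$.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra and $R$ the standard $R$-matrix of $U_q(\mathfrak g)$. Drinfeld [D2] introduced the unitarized $R$-matrix and its commutor,
$$\bar R=R\,(R_{21}R)^{-1/2},\qquad \sigma^{dr}=\mathrm{Flip}\circ\bar R .$$
Following an idea of Berenstein, Henriques and Kamnitzer [HK] built commutors for both modules and crystals from the Schützenberger involution $\xi$. For crystals $A,B$ their commutor is
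$$\sigma_{A,B}=\mathrm{Flip}\circ(\xi_A\otimes\xi_B)\circ\xi_{A\otimes B}.$$

Let $\rho^\vee$ be the half-sum of the positive coroots. For a weight $\mu$ put
$$\epsilon(\mu)=\exp\big(\pi\sqrt{-1}\,\langle\mu,\rho^\vee\rangle\big),$$
a fourth root of unity. Let $\eta$ act as $\epsilon(\lambda)\xi$ on each simple module of highest weight $\lambda$. This operator is called $\xi'$ in [KT]. Full definitions are in §2 and §5. The two main results of Kamnitzer and Tingley are the following.

**Theorem 1** ([KT, Corollary 8.4]). *For all finite-dimensional type 1 modules $V,W$,*
$$\bar R=(\eta_V^{-1}\otimes\eta_W^{-1})\circ\eta_{V\otimes W}\quad\text{on }V\otimes W .$$

**Theorem 2** ([KT, Theorem 9.2]). *Let $(L,A)$ and $(L',B)$ be crystal bases of $V$ and $W$. Then $\sigma^{dr}(L\otimes L')=L'\otimes L$. The induced map modulo $q^{-1}$ is*
$$a\otimes b\longmapsto(-1)^{\langle\lambda+\mu-\nu,\rho^\vee\rangle}\,\sigma_{A,B}(a\otimes b),$$
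*where $\lambda,\mu,\nu$ are the highest weights of the components containing $a$, $b$ and $a\otimes b$.*

### Previous work

The proof in [KT] rewrites the formula
$$R=q^{(\mathrm{wt},\mathrm{wt})}\,(T_{w_0}^{-1}\otimes T_{w_0}^{-1})\,\Delta(T_{w_0})\tag{1}$$
of Kirillov–Reshetikhin [KR] and Levendorskii–Soibelman [LS], where $T_{w_0}$ is the longest element of the quantum Weyl group. Most of the difficulty lies in (1). Its usual proof needs Lusztig's braid group action, quantum root vectors, and the factorization of $R$ over the positive roots; see [CP, §§8.1–8.3] and [BK, §3].

The later papers [ST, T1] also take (1) as input, and [BGL] develops $\xi$ from Lusztig's braid operators. Tingley [T2] proves a bar-linear analogue of (1) directly, but does not derive Theorem 1 or 2 from it. I know of no earlier proof of these theorems that avoids (1).

### What is new

We prove both theorems in full, including the signs, by a rigidity argument. The two operators
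$$\eta_{V\otimes W}\qquad\text{and}\qquad(\eta_V\otimes\eta_W)\bar R$$
commute, and each has fourth power $1$. At $q=1$ both become the action of the same element of the Lie group. Hence they are equal.

This removes formula (1), the quantum braid group action, quantum root vectors, the product formula for $R$, and the ribbon element from the proof. We do not even use the hexagon identities. The four textbook facts that we quote are stated below as (F1)–(F4), and no lemma of [KT] is assumed.

Several individual ingredients are known. The symmetry of $R$ in Step 1 of §4 is standard. Step 3 is modelled on the proof in [HK] that their commutor is symmetric. Step 4 is the power series form of Minkowski's lemma on torsion in congruence subgroups. The passage to crystals in §5 follows [KT]. All of these are proved here.

## 2. Definitions and standard facts

Let $U=U_q(\mathfrak g)$ be the quantum group over $\mathbb C(q)$, with the coproduct of [CP, KT]:
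$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,\qquad \Delta K_i=K_i\otimes K_i .$$
All modules are finite-dimensional of type 1. Divided powers are written $E_i^{(k)},F_i^{(k)}$. Let $G$ be the simply connected group of $\mathfrak g$, and let $e_i,f_i\in\mathfrak g$ be the Chevalley generators.

**(F1) Modules** [J, Chapters 2 and 5]. Modules are completely reducible. The simple modules $V_\lambda$ are absolutely simple and have the same characters as the simple $\mathfrak g$-modules.

For each $i$, every module has a basis made of *$i$-strings* $u_0,\dots,u_r$. Here $u_0$ is a weight vector killed by $E_i$, $r=\langle\mathrm{wt}\,u_0,\alpha_i^\vee\rangle$, and
$$u_k=F_i^{(k)}u_0=E_i^{(r-k)}u_r,\qquad F_iu_r=0.\tag{2}$$
We call $u_0$ the top of the string and $u_r$ its bottom.

**(F2) The $R$-matrix** [D1, §13], [CP, §8.3]. Put $q=e^h$. The element $R\in U_h(\mathfrak g)\hat\otimes U_h(\mathfrak g)$ satisfies
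$$R\,\Delta(u)=\Delta^{op}(u)\,R,\qquad R\equiv1\pmod h,\qquad R=q^{(\mathrm{wt},\mathrm{wt})}\Big(1+\sum_{\beta>0}\Theta_\beta\Big).$$
Here $\Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}$, and $q^{(\mathrm{wt},\mathrm{wt})}$ multiplies $v\otimes w$ by $q^{(\mathrm{wt}\,v,\mathrm{wt}\,w)}$. These properties come with the construction of $R$ from the quantum double. We need no formula for $\Theta_\beta$.

In the definition of $\bar R$, the factor $(R_{21}R)^{-1/2}$ is the binomial series in $R_{21}R-1$. It turns an eigenvalue $q^a$ into $q^{-a/2}$, so it agrees with the square root used in [KT].

**(F3) Classical Weyl group representatives** (Tits; see [S, §9.3]). Put
$$n_i=\exp(-e_i)\exp(f_i)\exp(-e_i)\in G.$$
This is the matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in the $i$-th subgroup $SL_2\subset G$. The product $n_w$ of the $n_i$ along a reduced word for $w$ depends only on $w$.

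### The operators $\xi$ and $\eta$

Fix a reduced word $w_0=s_{i_m}\cdots s_{i_1}$ for the longest element of the Weyl group. The roots $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ are positive. For a highest weight vector $v$ of weight $\lambda$, put
$$v^{\mathrm{low}}=F_{i_m}^{(r_m)}\cdots F_{i_1}^{(r_1)}v,\qquad r_k=\langle\lambda,\beta_k^\vee\rangle .\tag{3}$$

*Each factor in (3) moves the top of a string to its bottom.* Indeed, by induction the $k$-th factor is applied to a nonzero vector of weight $s_{i_{k-1}}\cdots s_{i_1}\lambda$. Adding $\alpha_{i_k}$ to this weight gives a Weyl conjugate of $\lambda+\beta_k$, which is not a weight of $V_\lambda$. So $E_{i_k}$ kills the vector, and its string ends after $r_k$ steps.

Thus $v^{\mathrm{low}}$ is a lowest weight vector of weight $w_0\lambda$. The same definition and argument apply to $\mathfrak g$-modules. The normalization (3) is that of [KT]; see Remark 1.

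Define $\theta$ by $w_0\alpha_i=-\alpha_{\theta(i)}$, and let $\omega$ be the algebra involution of $U$ given by
$$\omega(E_i)=F_{\theta(i)},\qquad\omega(F_i)=E_{\theta(i)},\qquad\omega(K_i)=K_{\theta(i)}^{-1}.$$
A check on generators gives
$$(\omega\otimes\omega)\circ\Delta=\Delta^{op}\circ\omega.\tag{4}$$

The twist of $V_\lambda$ by $\omega$ is simple of highest weight $\lambda$, with highest weight vector $v^{\mathrm{low}}$. So every module $V$ has a unique linear automorphism $\xi=\xi_V$ such that
$$\xi u=\omega(u)\xi\quad(u\in U),\qquad \xi v=v^{\mathrm{low}}\quad\text{for all highest weight vectors }v.$$
Put $\eta=\epsilon(\lambda)\xi$ on the $V_\lambda$-isotypic component of $V$. Then $\eta u=\omega(u)\eta$ as well. By construction, **$\xi$ and $\eta$ commute with all module maps**.

## 3. The order of $\eta$ and its value at $q=1$

**Lemma 1.** *On a simple module, $\xi^2=\pm1$ and $\eta^2=\pm1$. Hence $\xi^4=\eta^4=1$ on every module.*

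*Proof.* Let $\tau$ be the anti-automorphism of $U$ that exchanges $E_i$ with $F_i$ and fixes $K_i$. The dual of $V_\lambda$, made into a module by $\tau$, has the same character as $V_\lambda$ and so is isomorphic to it. Hence $V_\lambda$ has a nonzero bilinear form $\Phi$, unique up to scalar, with
$$\Phi(ua,b)=\Phi(a,\tau(u)b).$$
It is nondegenerate and distinct weight spaces are orthogonal, so $\Phi(v,v)\ne0$ for a highest weight vector $v$.

Since $\tau\omega=\omega\tau$, uniqueness shows that the form $\Phi(\xi a,\xi b)$ is a multiple of $\Phi$. On any string, (2) gives
$$\Phi(u_r,u_r)=\Phi(u_0,E_i^{(r)}u_r)=\Phi(u_0,u_0).$$
Therefore $\Phi(v^{\mathrm{low}},v^{\mathrm{low}})=\Phi(v,v)$, and $\xi$ is an isometry. Now $\xi^2$ commutes with $U$, so it is a scalar, and a scalar isometry is $\pm1$. Finally, $\epsilon(\lambda)^2=\pm1$. ∎

The next lemma concerns only the group $G$.

**Lemma 2.** *There is an element $g\in G$ such that $\mathrm{Ad}(g)f_i=e_{\theta(i)}$ for all $i$, and $gv=\epsilon(\lambda)v^{\mathrm{low}}$ for every highest weight vector $v$ of weight $\lambda$ in a finite-dimensional $\mathfrak g$-module.*

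*Proof.* Put $n=n_{w_0}$. Each $n_i$ sends the top of an $i$-string to its bottom, as one sees in $\mathrm{Sym}^r\mathbb C^2$. So $nv=v^{\mathrm{low}}$.

Fix $i$. Since $n$ represents $w_0$, there is a scalar $c$ with $\mathrm{Ad}(n)f_i=c\,e_{\theta(i)}$ and $\mathrm{Ad}(n)e_i=c^{-1}f_{\theta(i)}$. Write $w_0=ws_i=s_{\theta(i)}w$. By (F3), $n=n_wn_i=n_{\theta(i)}n_w$, so $nn_in^{-1}=n_{\theta(i)}$. In the $\theta(i)$-th subgroup $SL_2$, this equation reads
$$\begin{pmatrix}0&c\\-c^{-1}&0\end{pmatrix}=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Hence $c=-1$.

The element $t=\exp(\pi\sqrt{-1}\rho^\vee)\in G$ acts on vectors of weight $\mu$ by $\epsilon(\mu)$. In particular $\mathrm{Ad}(t)f_i=-f_i$. Take $g=nt$. ∎

From here to the end of §4, we extend scalars to $\mathbb C((h))$ by $q=e^h$. An *$h$-lattice* in a module is a $\mathbb C[[h]]$-submodule that is spanned by a weight basis and is stable under all $E_i,F_i$.

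For example, the vectors $F_{j_1}\cdots F_{j_s}v$, for a fixed highest weight vector $v$, span an $h$-lattice in $V_\lambda$. This is because $[E_i,F_j]$ acts on each weight space by a quantum integer. A tensor product of $h$-lattices is an $h$-lattice. Divided powers preserve $h$-lattices, since nonzero quantum integers are units in $\mathbb C[[h]]$.

If $M\subset V$ is an $h$-lattice, then $M/hM$ is a $\mathfrak g$-module, and hence a $G$-module, with the same character as $V$. This reduction respects tensor products.

**Lemma 3.** *The operator $\eta_V$ preserves every $h$-lattice $M\subset V$ and acts on $M/hM$ as $g$.*

*Proof.* Let $M^+_\lambda$ be the set of vectors of weight $\lambda$ in $M$ killed by all $E_i$. Its rank is the multiplicity of $V_\lambda$ in $V$. Since $M_\lambda^+\cap hM=hM_\lambda^+$, its image in $M/hM$ has that dimension. By equality of characters, this image is the whole space of highest weight vectors of weight $\lambda$ in $M/hM$.

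By Nakayama's lemma, $M$ is therefore spanned by the vectors $a=F_{j_1}\cdots F_{j_s}v$ with $v$ in some $M_\lambda^+$. For such a vector,
$$\eta a=\epsilon(\lambda)\,E_{\theta(j_1)}\cdots E_{\theta(j_s)}v^{\mathrm{low}}.$$
This lies in $M$, and by Lemma 2 its reduction is $g$ applied to the reduction of $a$. Since $\eta^4=1$, we have $\eta M=M$. ∎

## 4. Proof of Theorem 1

Both sides are natural in $V$ and $W$, so we may assume that these modules are simple. Define three operators on $V\otimes W$:
$$x=\eta_V\otimes\eta_W,\qquad y=\eta_{V\otimes W},\qquad z=x\bar R.$$
We must show that $y=z$. By Lemma 1, $x^2=\pm1$ and $y^4=1$. By (4),
$$x\,\Delta(u)=\Delta^{op}(\omega u)\,x,\qquad x\,\Delta^{op}(u)=\Delta(\omega u)\,x.\tag{5}$$

**Step 1: $x^{-1}R_{21}x=R$.** Put $R'=x^{-1}R_{21}x$. By (5) and (F2), $R'\Delta(u)=\Delta^{op}(u)R'$. The same holds for $R$, so $\ker(R-R')$ is a submodule of $V\otimes W$.

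Let $v\in V$ be a highest weight vector of weight $\lambda$, and let $w\in W$ have weight $\gamma$. Then $\eta v$ is a lowest weight vector. By the triangular form in (F2), $R$ multiplies $v\otimes w$ by $q^{(\lambda,\gamma)}$, while $R_{21}$ multiplies $\eta v\otimes\eta w$ by $q^{(w_0\lambda,w_0\gamma)}$. These scalars are equal, so the kernel contains $v\otimes W$.

This subspace generates $V\otimes W$, by induction using
$$F_ia\otimes b=\Delta(F_i)(a\otimes b)-K_i^{-1}a\otimes F_ib.$$
Hence $R'=R$.

**Step 2: $z^4=1$.** Put $S=R_{21}R$. By Step 1,
$$(xR)^2=R_{21}\,x^2R=\pm S.$$
So $xR$ commutes with $S$, and hence with $S^{-1/2}$. Since $z=xR\,S^{-1/2}$, we get $z^2=(xR)^2S^{-1}=\pm1$.

**Step 3: $y$ and $z$ commute.** By (F2), $S$ commutes with $\Delta(U)$, so $\bar R\Delta(u)=\Delta^{op}(u)\bar R$. With (5), this gives
$$z\,\Delta(u)=\Delta(\omega u)\,z.$$
The operator $y$ satisfies the same relation by definition. Therefore $T=z^{-1}y$ is a module automorphism of $V\otimes W$. But $y=\eta_{V\otimes W}$ commutes with all module automorphisms. So it commutes with $T$, and hence with $z=yT^{-1}$. It follows that
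$$T^4=z^{-4}y^4=1.$$

**Step 4: $T=1$.** Choose $h$-lattices $M\subset V$ and $N\subset W$. Apply Lemma 3 to $M$, $N$ and $M\otimes N$. It shows that $x$ and $y$ both preserve $M\otimes N$ and reduce to $g\otimes g$ modulo $h$. By (F2), $\bar R$ preserves this lattice and reduces to $1$.

Thus $T\equiv1\pmod h$. The operator $1+T+T^2+T^3$ is then congruent to $4$, so it is invertible. From
$$(T-1)(1+T+T^2+T^3)=T^4-1=0$$
we conclude that $T=1$. ∎

## 5. Proof of Theorem 2

Theorem 1 shows that $\bar R$ is defined over $\mathbb C(q)$, and we return to this field. Crystal bases are taken at $q=\infty$, so their lattices are over the ring of rational functions regular there. The Kashiwara operators act on $i$-strings by $\tilde F_iu_k=u_{k+1}$ and $\tilde E_iu_k=u_{k-1}$, where $u_{-1}=u_{r+1}=0$.

**(F4) Crystal bases** [K, Theorems 1–3]. Fix a highest weight vector $v\in V_\lambda$. The vectors $\tilde F_{j_1}\cdots\tilde F_{j_s}v$ span a lattice $L_\lambda$, and their nonzero residues form a basis $B_\lambda$ of $L_\lambda/q^{-1}L_\lambda$. This pair is a crystal basis; in particular, all Kashiwara operators preserve $L_\lambda$ and $B_\lambda\cup\{0\}$. Every crystal basis is isomorphic to a direct sum of these. A tensor product of crystal bases is a crystal basis.

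The Schützenberger involution $\xi_B$ of a crystal $B$ is the unique permutation that preserves each component and exchanges the actions of $\tilde E_i$ and $\tilde F_{\theta(i)}$ for all $i$ [HK, §2.2].

**Lemma 4.** *If $(L,B)$ is a crystal basis of $V$, then $\xi_VL=L$, and $\xi_V$ induces $\xi_B$ on $B$.*

*Proof.* By (F4) we may assume that $(L,B)=(L_\lambda,B_\lambda)$. If $u_0,\dots,u_r$ is an $i$-string, then (2) shows that $\xi u_r,\dots,\xi u_0$ is a $\theta(i)$-string. Hence
$$\xi\tilde F_i=\tilde E_{\theta(i)}\xi,\qquad\xi\tilde E_i=\tilde F_{\theta(i)}\xi.$$
Each factor in (3) starts at the top of a string, so
$$\xi\,\tilde F_{j_1}\cdots\tilde F_{j_s}v=\tilde E_{\theta(j_1)}\cdots\tilde E_{\theta(j_s)}\,\tilde F_{i_m}^{r_m}\cdots\tilde F_{i_1}^{r_1}v.$$
Thus $\xi$ maps $L$ into $L$ and $B$ into $B\cup\{0\}$. Since $\xi^4=1$, it is bijective on $L$ and permutes $B$. This permutation has the defining property of $\xi_B$. ∎

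Apply Lemma 4 to $V$, $W$ and $V\otimes W$. By Theorem 1, $\bar R$ maps $L\otimes L'$ onto itself. This proves the first assertion of Theorem 2.

For the second, write $\xi_{A\otimes B}(a\otimes b)=a'\otimes b'$. The map $\xi_{A\otimes B}$ preserves components, so $a'$ lies in the component of $a$, and $b'$ in that of $b$. Modulo $q^{-1}$, Theorem 1 and Lemma 4 give
$$\sigma^{dr}(a\otimes b)=\frac{\epsilon(\nu)}{\epsilon(\lambda)\epsilon(\mu)}\;\xi_B(b')\otimes\xi_A(a')=(-1)^{\langle\lambda+\mu-\nu,\rho^\vee\rangle}\,\sigma_{A,B}(a\otimes b).$$
The last equality uses the fact that $\lambda+\mu-\nu$ is in the root lattice. ∎

## 6. Remarks

**1. The normalization.** In [KT, Definition 5.8] the vector $v^{\mathrm{low}}$ is introduced by
$$T_{w_0}v=(-1)^{\langle2\lambda,\rho^\vee\rangle}q^{(2\lambda,\rho)}v^{\mathrm{low}}.$$
This is the vector (3). Indeed, put $d_i=(\alpha_i,\alpha_i)/2$. Their operator $T_i$ sends the top $u_0$ of a string to $(-q^{d_i})^ru_r$. Moreover $\sum_k r_k=\langle2\lambda,\rho^\vee\rangle$ and $\sum_k d_{i_k}r_k=(2\lambda,\rho)$, since the $\beta_k$ run through the positive roots. So our $\xi$ and $\eta$ are exactly their $\xi$ and $\xi'$.

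**2. The variant with signs only.** Corollary 8.3 of [KT] is Theorem 1 with $\eta$ replaced by $\xi''=\eta t$, where $t$ multiplies vectors of weight $\mu$ by $\epsilon(\mu)$. The two statements are equivalent, because $t_{V\otimes W}=t_V\otimes t_W$ and this operator commutes with $\bar R$.

## References

Statement numbers in [KT] refer to the arXiv version.

- [BK] M. Balagović and S. Kolb, *Universal K-matrix for quantum symmetric pairs*, arXiv:1507.06276.
- [BGL] A. Berenstein, J. Greenstein and J.-R. Li, *On cacti and crystals*, arXiv:1803.11330.
- [CP] V. Chari and A. Pressley, *A Guide to Quantum Groups*, Cambridge University Press, 1994.
- [D1] V. G. Drinfeld, *Quantum groups*, Proc. ICM (Berkeley, 1986), AMS, 1987, 798–820.
- [D2] V. G. Drinfeld, *Quasi-Hopf algebras*, Leningrad Math. J. 1 (1990), 1419–1457.
- [HK] A. Henriques and J. Kamnitzer, *Crystals and coboundary categories*, Duke Math. J. 132 (2006), 191–216.
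- [J] J. C. Jantzen, *Lectures on Quantum Groups*, AMS, 1996.
- [KT] J. Kamnitzer and P. Tingley, *The crystal commutor and Drinfeld's unitarized R-matrix*, J. Algebraic Combin. 29 (2009), 315–335; arXiv:0707.2248.
- [K] M. Kashiwara, *On crystal bases of the q-analogue of universal enveloping algebras*, Duke Math. J. 63 (1991), 465–516.
- [KR] A. N. Kirillov and N. Reshetikhin, *q-Weyl group and a multiplicative formula for universal R-matrices*, Comm. Math. Phys. 134 (1990), 421–431.
- [LS] S. Z. Levendorskii and Ya. S. Soibelman, *The quantum Weyl group and a multiplicative formula for the R-matrix of a simple Lie algebra*, Funct. Anal. Appl. 25 (1991), 143–145.
- [ST] N. Snyder and P. Tingley, *The half-twist for $U_q(\mathfrak g)$ representations*, Algebra Number Theory 3 (2009), 809–834.
- [S] T. A. Springer, *Linear Algebraic Groups*, 2nd ed., Birkhäuser, 1998.
- [T1] P. Tingley, *A formula for the R-matrix using a system of weight preserving endomorphisms*, arXiv:0711.4853.
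- [T2] P. Tingley, *A half-twist type formula for the R-matrix of a symmetrizable Kac-Moody algebra*, arXiv:0810.0088.
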